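# Sharp amenable absorption for periodic flats in buildings and symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robertson and Steger proved that a copy of $\mathbb Z^2$ acting simply transitively on an apartment gives a singular masa in the factor of an $\widetilde A_2$ group, and that its Pukánszky invariant contains $\infty$. Jiang and Nowak proved that this masa is maximal amenable. We determine exactly which of its subalgebras have it as their unique maximal amenable extension, and we show that its Pukánszky invariant equals $\{\infty\}$. The absorption theorem holds for every highest abelian subgroup of every uniform lattice on a product of Euclidean buildings and symmetric spaces. A non-cocompact version gives amenable absorption for diffuse intersections in $L(\mathrm{SL}_d(\mathbb Z))$.

## 1. Introduction

All von Neumann subalgebras are unital. We write $L(\Gamma)$ for the group von Neumann algebra, $u_g$ for its canonical unitaries, and $\prec$ for Popa's intertwining relation, which is recalled in §5.

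### Previous results

Let $\Gamma$ be an $\widetilde A_2$ group, and let $\Gamma_0=\langle a,b,c\rangle\cong\mathbb Z^2$ be generated by three distinct commuting generators. Robertson and Steger [RS96, Theorem 2.8, Corollary 3.4] showed that $L(\Gamma_0)$ is a singular masa whose Pukánszky invariant contains $\infty$. Later work went in three directions.

* **Singularity and maximal amenability.** Robertson, Sinclair and Smith [RSS] proved strong singularity. Boutonnet and Carderi [BC] gave a dynamical criterion for maximal amenability and applied it to lattices in Lie groups. Jiang and Nowak [JN] verified the criterion for $\Gamma_0$. More generally, they treated periodic apartments of groups acting freely and cocompactly on the vertices of an affine building, under an injectivity condition on the quotient. Alekseev and Carderi [AC] verified it for all commensurably maximal amenable subgroups of arithmetic groups in characteristic zero.

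* **Absorption.** This stronger property says that an amenable algebra which merely has a large intersection with $L(\Lambda)$ lies in $L(\Lambda)$. It is known for free products (Houdayer; see [Oz]) and for amalgamated free products [BoH]. Ariza Mejía, Chifan, Fernández Quero and Ioana [ACFI] recently proved it for hyperbolically embedded subgroups.

* **The Pukánszky invariant.** Sinclair and Smith [SS] studied it through double cosets. Robertson and Steger [RS10] obtained the value $\{\infty\}$ for malnormal abelian subgroups of torsion-free uniform lattices in real semisimple groups.

### Setting

Throughout, $X$ is a finite product of spaces of the following kinds:

* thick locally finite Euclidean buildings, possibly exotic;
* symmetric spaces of noncompact type;
* proper Gromov hyperbolic CAT(0) spaces with at least three boundary points.

A discrete group $\Gamma$ acts properly by isometries on $X$. A subgroup $A\cong\mathbb Z^n$, $n\ge1$, acts as a lattice of translations on an $n$-flat $F\subset X$. Put
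$$\Lambda=\{g\in\Gamma:g\,\partial F=\partial F\},\qquad G=\{g\in\Gamma:g\text{ fixes }\partial F\text{ pointwise}\}.$$

Call a subgroup $H\le A$ **degenerate** if it fixes a point of $\partial X\setminus\partial F$. Call $A$ **tight** if none of its finite-index subgroups is degenerate. In §3 we show the following.

* $\Lambda$ is the commensurator of $A$. If $A$ is tight, then $[\Lambda:A]<\infty$.
* If $F$ has the maximal dimension $\dim\partial X+1$, for instance if $F$ is an apartment, then $A$ is tight. Degenerate subgroups then contain no regular translations.
* If $\Gamma$ is cocompact, then $A$ is tight if and only if it is **highest**, meaning that no finite-index subgroup of $A$ lies in a copy of $\mathbb Z^{n+1}$.

### Results

**Theorem A (absorption).** *Let $A$ be tight. Let $\Gamma\curvearrowright(D,\tau)$ be a trace-preserving action, and put $M=D\rtimes\Gamma$ and $N=D\rtimes\Lambda$. Let $Q\subset M$ be amenable, or just amenable relative to $D$. If*
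$$Q\cap N\not\prec_N D\rtimes H\quad\text{for every degenerate }H\le A,$$
*then $Q\subset N$.*

For cocompact groups and $D=\mathbb C$, the hypothesis is optimal.

**Theorem B (sharp form).** *Suppose that $\Gamma$ is cocompact.*

1. *Let $A$ be highest. For a von Neumann subalgebra $B\subset L(\Lambda)$, the following are equivalent:*

   (i) *every amenable subalgebra of $L(\Gamma)$ containing $B$ lies in $L(\Lambda)$;*

   (ii) *$B'\cap L(\Gamma)\subset L(\Lambda)$;*

   (iii) *$B\not\prec_{L(\Lambda)}L(\Lambda\cap g\Lambda g^{-1})$ for every $g\in\Gamma\setminus\Lambda$.*

2. *A subgroup of $\Gamma$ generates a maximal amenable subalgebra of $L(\Gamma)$ if and only if it is the commensurator of a highest abelian subgroup.*

The Pukánszky invariant $\operatorname{Puk}(L(G))$ of a masa $L(G)\subset L(\Gamma)$ is the set of spectral multiplicities of the left-right representation of $G\times G$ on $\ell^2(\Gamma\setminus G)$.

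**Theorem C (Pukánszky invariant).** *Suppose that $A$ is tight, $G$ is abelian and $\Lambda\ne\Gamma$. Then $L(G)$ is a masa of $L(\Gamma)$, and*
$$\operatorname{Puk}(L(G))=\begin{cases}\{\infty\}&\text{if }\Lambda=G,\\ \{1,\infty\}&\text{if }\Lambda\ne G.\end{cases}$$

In the original setting these theorems give the following.

**Corollary D.** *Let $\Gamma_0=\langle a,b,c\rangle\le\Gamma$ be as in [RS96].*

1. *An amenable $Q\subset L(\Gamma)$ lies in $L(\Gamma_0)$ as soon as $Q\cap L(\Gamma_0)$ intertwines, inside $L(\Gamma_0)$, into none of $L(\langle a\rangle)$, $L(\langle b\rangle)$, $L(\langle c\rangle)$.*
2. *If the support of $x\in\mathbb C[\Gamma_0]$ is contained in none of $\langle a\rangle,\langle b\rangle,\langle c\rangle$, then $L(\Gamma_0)$ is the only maximal amenable subalgebra containing $x$.*
3. *$\operatorname{Puk}(L(\Gamma_0))=\{\infty\}$. More generally, in any $\widetilde A_2$ group, the period group of a doubly periodic apartment has invariant $\{\infty\}$ if it is the whole stabilizer of the apartment, and $\{1,\infty\}$ otherwise.*

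The hypothesis in (1) cannot be weakened to diffuseness. In the group (4.1) described in [RS96, §4], take $\Gamma_0=\langle a_2,a_4,a_7\rangle$. The generator $a_3\notin\Gamma_0$ commutes with $a_2$, so $Q=L(\langle a_2,a_3\rangle)$ is not absorbed. In other higher rank examples, diffuseness does suffice.

**Corollary E.** *Let $K$ be a totally real number field of degree $d\ge3$ with no subfields other than $\mathbb Q$ and $K$. Let $A\le\mathrm{SL}_d(\mathbb Z)$ be the group of squares of units, acting on $\mathcal O_K\cong\mathbb Z^d$, and let $\Lambda$ be its normalizer. Then every amenable $Q\subset L(\mathrm{SL}_d(\mathbb Z))$ with $Q\cap L(\Lambda)$ diffuse lies in $L(\Lambda)$.*

### What is new

The higher rank results of [BC, JN, AC] concern amenable algebras containing $L(\Lambda)$, and they rest on invariant measures. In Theorem A, $Q$ need not contain any nontrivial group element, so no invariant measure is available. The theorem of [ACFI] does not apply either. Our subgroups need not be almost malnormal, and $\mathrm{SL}_d(\mathbb Z)$ is not acylindrically hyperbolic for $d\ge3$.

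To my knowledge, Theorems A and B(1) are the first absorption theorems for $\widetilde A_2$ groups and for lattices in higher rank simple Lie groups. Theorem B(2) removes the freeness, injectivity and maximal rank assumptions of [JN], and needs no arithmeticity. Theorem C needs no malnormality.

The operator algebraic step (§5) builds on the central state method of [BC, Oz, BoH]. The main new ingredient is a Borel decomposition of the space of chambers at infinity (§4). It is obtained by projecting chambers onto a separable convex subset of the Tits cone.

## 2. Geometric preliminaries

We use [BrH, Part II] for CAT(0) geometry and [KL, §§3–4] for buildings.

**The building at infinity.** With the angular metric $\angle$, the boundary $\partial X$ is a thick spherical building. It is the join of the boundaries of the factors, and a hyperbolic factor contributes a $0$-dimensional building. Isometries of $X$ act simplicially on it, and a finite-index subgroup of $\Gamma$ preserves types.

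Let $\Omega$ be the set of chambers and $\Delta$ the model chamber. For $t\in\Delta$, write $\omega(t)$ for the point of type $t$ in $\omega\in\Omega$. Let $\xi_\omega$ be the barycentre of $\omega$. We use three standard facts.

**(F1)** $\Omega$ is a compact metrizable $\Gamma$-space, and each map $\omega\mapsto\omega(t)$ is continuous for the cone topology. Since $\angle$ is lower semicontinuous for that topology [BrH, II.9.5], the functions $\omega\mapsto\angle(\omega(t),\zeta)$ are Borel.

**(F2)** The round sphere $\partial F$ lies in an apartment $\Sigma$ of $\partial X$ [KL, Proposition 3.9.1].

**(F3)** Open chambers are open for $\angle$. A $\angle$-separable subset of $\partial X$ meets only countably many open simplices.

To see (F3), recall that any two points lie in a common apartment. So each point $x$ has a radius $\varepsilon(x)>0$ whose ball lies in the open star of the open simplex containing $x$. Points $x,y$ in different open simplices are then at distance at least $\min(\varepsilon(x),\varepsilon(y))$. Both assertions follow.

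**The Tits cone.** Let $C$ be the Euclidean cone over $(\partial X,\angle)$, with apex $0$. It is a complete CAT(0) space on which $\Gamma$ acts isometrically. We regard $\partial X$ as its unit sphere. Let $\widehat\omega\subset C$ be the cone over the closed chamber $\omega$.

The cone $V\subset C$ over $\partial F$ is the Euclidean vector space of translations of $F$. Fix $o\in F$ and write the points of $F$ as $o+v$ with $v\in V$.

A semisimple isometry $h$ has a translation vector $\vec h\in C$. Its length is the translation length of $h$, and its direction is the attracting endpoint of an axis. The vector of $ghg^{-1}$ is $g\vec h$. The map $a\mapsto\vec a$ identifies $A$ with a lattice in $V$. We call $a$ *regular* if $\vec a$ points into an open chamber.

**Convex functions.** For a Lipschitz convex function $f$ on a Euclidean space, put $f^\infty(v)=\lim_{s\to\infty}f(sv)/s$. This function is sublinear.

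**Lemma 2.1.** *Suppose that $f^\infty\ge0$ and that its zero set is a linear subspace $W$. Then $f$ is $W$-invariant, and $f\ge\varepsilon\operatorname{dist}(\cdot,W)-c$ for some $\varepsilon,c>0$. In particular, the set of minimizers of $f$ is nonempty and lies within bounded distance of $W$.*

*Proof.* On a line parallel to $W$, the function $f$ is convex with asymptotic slope zero at both ends, so it is constant. The closed convex set $\{v\in W^\perp:f(v)\le f(0)+1\}$ contains no ray, so it is bounded. Convexity gives linear growth outside it. ∎

## 3. Periodic flats

The first lemma refines the fact, used in [RS96], that a periodic apartment is determined by any one of its sectors.

**Lemma 3.1.** *For $g\in\Gamma$, the set $V\cap gV$ is the linear span in $V$ of $A_g:=A\cap gAg^{-1}$. Consequently $\Lambda$ is the commensurator of $A$. If $g\notin\Lambda$, then $A_g$ is degenerate and has rank less than $n$.*

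*Proof.* The closed cone $V\cap gV$ contains $\vec h$ for every $h\in A_g$, so it contains their span.

Conversely, let $u\in V\cap gV$. The ray $s\mapsto o+su$ stays at bounded distance from $gF$. Choose $a_k\in A$ and $b_k\in gAg^{-1}$ such that $|\vec a_k-ku|$ and $d(a_ko,b_ko)$ are bounded. By properness, $b_k^{-1}a_k$ is constant on an infinite set of indices. For $k,l$ in that set,
$$a_ka_l^{-1}=b_kb_l^{-1}\in A_g.$$
Fix $l$, divide the translation vector by $k$, and let $k\to\infty$. This puts $u$ in the span of $A_g$.

Finally, $g\partial F$ and $\partial F$ are isometric compact metric spaces, so an inclusion between them is an equality. The remaining assertions follow, since $A_g$ fixes $g\partial F$ pointwise. ∎

**Lemma 3.2.** *If $A$ is tight, then $\Lambda$ preserves a flat parallel to $F$, and $[\Lambda:A]<\infty$.*

*Proof.* The union of the flats parallel to $F$ is a closed convex set that splits as $F\times X'$. For $g\in\Lambda$, the group $A_g$ acts cocompactly on both $F$ and $gF$, so these flats are parallel. Thus $\Lambda$ preserves $F\times X'$ and its splitting.

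If $A_1\le A$ has finite index, then $\operatorname{Fix}_{X'}(A_1)$ is nonempty. It is also bounded: otherwise it would contain a ray, and $A_1$ would be degenerate.

Let $g\in G$ and $a\in A\cap g^{-1}Ag$. Then $gag^{-1}\in A$ has the same vector as $a$, so it equals $a$. Hence every finitely generated group $G_1$ with $A\le G_1\le G$ centralizes some finite-index subgroup $A_1\le A$. It therefore fixes the circumcentre of $\operatorname{Fix}_{X'}(A_1)$.

The sets $\operatorname{Fix}_{X'}(G_1)$ form a filtering family of nonempty compact sets. So $\operatorname{Fix}_{X'}(G)$ is nonempty and compact. Since $G$ is normal in $\Lambda$, the circumcentre $y$ of this set is fixed by $\Lambda$. Now $\Lambda$ acts properly on $F\times\{y\}$ and $A$ acts cocompactly on it, so $[\Lambda:A]<\infty$. ∎

When $A$ is tight, we henceforth replace $F$ by this parallel flat. Then $\Lambda F=F$, and $G$ acts on $F$ by translations.

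For $H\le A$, let $\operatorname{Min}(H)$ be the set of points at which every $h\in H$ attains its minimal displacement. Suppose that $H$ fixes $\zeta\in\partial X$. Along the ray $[o,\zeta)$ each displacement function is convex and bounded, hence nonincreasing. Therefore
$$[o,\zeta)\subset\operatorname{Min}(H).\tag{3.1}$$

**Lemma 3.3.** *If $n=\dim\partial X+1$, then a degenerate subgroup contains no regular element. In particular, $A$ is tight.*

*Proof.* Here $\partial F=\Sigma$. Let $h\in A$ be regular, with endpoints $h^\pm$, and suppose that $h\zeta=\zeta$. By (3.1) and the splitting $\operatorname{Min}(h)\cong\mathbb R\times X_h$, the point $\zeta$ lies on a geodesic of length $\pi$ from $h^+$ to $h^-$.

By (F3), this geodesic passes through a point $z\in\Sigma$ close to, but different from, $h^+$. Geodesics of length less than $\pi$ are unique, so the segments $[h^+,z]$ and $[z,h^-]$ lie in $\Sigma$. Thus $\zeta\in\partial F$.

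Every finite-index subgroup of $A$ contains a regular element, so $A$ is tight. ∎

**Lemma 3.4.** *Suppose that $\Gamma$ is cocompact. Then $A$ is tight if and only if it is highest. In that case, every degenerate $H\le A$ is centralized by some $g\in\Gamma\setminus\Lambda$.*

*Proof.* We first recall Ruane's argument that $C_\Gamma(H)$ acts cocompactly on $\operatorname{Min}(H)$. Choose $R$ with $\Gamma B(o,R)=X$, and let $h_1,\dots,h_k$ generate $H$. As $\gamma$ ranges over the elements with $d(\gamma o,\operatorname{Min}(H))\le R$, the tuple $(\gamma^{-1}h_i\gamma)_i$ takes finitely many values, by properness. So these $\gamma$ lie in finitely many cosets $C_\Gamma(H)\gamma_j$, as required.

Suppose that a finite-index subgroup $A_1\le A$ is degenerate. By (3.1) and the flat torus theorem [BrH, II.7.1], $\operatorname{Min}(A_1)=F\times X_1$ with $X_1$ unbounded. The group $C_\Gamma(A_1)/A_1$ acts properly and cocompactly on $X_1$. An infinite CAT(0) group contains an element of infinite order [Sw, Theorem 11]. So $A_1$ lies in a copy of $\mathbb Z^{n+1}$.

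Conversely, if $A_1$ lies in a copy of $\mathbb Z^{n+1}$, then it fixes the boundary of an $(n+1)$-flat pointwise, so it is degenerate.

Finally, let $A$ be tight and $H$ degenerate. By (3.1), $\operatorname{Min}(H)$ is not contained in a bounded neighbourhood of $F$. Since $C_\Gamma(H)$ is cocompact on $\operatorname{Min}(H)$ and $\Lambda F=F$, we get $C_\Gamma(H)\not\subset\Lambda$. ∎

## 4. A Borel decomposition of the space of chambers

In this section $A$ is tight. For $H\le A$, call a Borel set $E\subset\Omega$ **$H$-wandering** if it is $H$-invariant and
$$\sup_{\omega\in\Omega}\#\{sH\in\Lambda/H:\omega\in sE\}<\infty.$$
Since $[\Lambda:A]<\infty$, this bound holds whenever $\{a\in A:aE\cap E\neq\emptyset\}$ lies in finitely many cosets of $H$.

**Proposition 4.1.** *There is a $\Lambda$-invariant Borel set $Z\subset\Omega$ such that:*

(a) *$gZ\cap Z=\emptyset$ for every $g\in\Gamma\setminus\Lambda$;*

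(b) *$\Omega\setminus Z$ is covered by countably many sets, each of which is $H$-wandering for some degenerate $H\le A$.*

*Proof.* Passing to a finite-index subgroup, we may assume that $A$ preserves types.

**Step 1: the subspaces $W_\omega$.** Let $b_\omega$ be the Busemann function of $\xi_\omega$ with $b_\omega(o)=0$. It depends continuously on $\omega$. The asymptotic slope formula, which follows from first variation and [BrH, II.9.8], gives
$$r_\omega(v):=\lim_{s\to\infty}\frac{b_\omega(o+sv)}s=-|v|\cos\angle(v,\xi_\omega)\qquad(v\in V).$$
Since $r_\omega$ is sublinear,
$$W_\omega=\{v\in V:r_\omega(v)+r_\omega(-v)=0\}$$
is a linear subspace. We have $r_{a\omega}=r_\omega$ for $a\in A$, and $W_{s\omega}=sW_\omega$ for $s\in\Lambda$.

On a chamber $c$ of $\Sigma$, the function $\angle(\cdot,\xi_\omega)$ depends only on the Weyl distance from $c$ to $\omega$. Hence only finitely many functions $r_\omega$ occur, and only finitely many subspaces $W_\omega$. The sets $\Omega_r=\{\omega:r_\omega=r\}$ form a finite $A$-invariant Borel partition of $\Omega$.

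Choose a basis of unit vectors for each subspace $W_\omega$ that occurs. Let $\mathcal W$ be the finite union of these bases.

**Step 2: a separable convex set.** For $w\in\mathcal W$, let $C_w\subset C$ be the union of the lines parallel to the line $\mathbb Rw\subset V$. This set is closed and convex, and it splits as $\mathbb R\times C_w'$ [BrH, II.2.14]. Let $p_w:C\to C_w$ be the nearest point projection. Let $T^w_s$ be translation by $s$ in the first factor of $C_w$. Then $V\subset C_w$, and $T_s^wv=v+sw$ for $v\in V$.

Let $Y$ be the smallest closed convex subset of $C$ that contains $0$ and is mapped into itself by $\Gamma$ and by all the maps $T_s^wp_w$ with $w\in\mathcal W$ and $s\in\mathbb Q$.

The set $Y$ is separable. Indeed, it is the closure of the countable set generated from $0$ by these countably many continuous maps and the midpoint operation.

Let $\Phi:C\to Y$ be the nearest point projection. It is $1$-Lipschitz and $\Gamma$-equivariant. We claim that
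$$\Phi(C_w)\subset C_w,\qquad \Phi(T_s^wx)=T_s^w\Phi(x)\quad(x\in C_w,\ s\in\mathbb Q).\tag{4.1}$$
For $x\in C_w$, the point $p_w\Phi(x)$ lies in $Y$ and is at least as close to $x$ as $\Phi(x)$ is. So it equals $\Phi(x)$. Thus $\Phi|_{C_w}$ is the nearest point projection onto $Y\cap C_w$. This set is invariant under the isometries $T_s^w$, $s\in\mathbb Q$, which proves (4.1).

Next we check that, for $\rho>0$ and $t\in\Delta$, the map
$$\eta_{\rho,t}:\Omega\to Y,\qquad\eta_{\rho,t}(\omega)=\Phi(\rho\,\omega(t)),$$
is Borel. Write $x=\rho\,\omega(t)$, and let $(y_j)$ be a dense sequence in $Y$. By (F1), $d(x,y_j)$ and $d(x,Y)$ are Borel functions of $\omega$. So the first $y_j$ with $d(x,y_j)^2<d(x,Y)^2+k^{-2}$ is a Borel function of $\omega$. It lies within $1/k$ of $\Phi(x)$, by the projection inequality
$$d(x,y)^2\ge d(x,\Phi(x))^2+d(\Phi(x),y)^2\qquad(y\in Y).$$
Thus $\eta_{\rho,t}$ is a uniform limit of Borel maps.

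**Step 3: definition of $Z$ and proof of (a).** Put
$$Z=\{\omega\in\Omega:\ \Phi(\widehat\omega)\subset V,\text{ and }W_\omega\not\subset V\cap gV\text{ for all }g\in\Gamma\setminus\Lambda\}.$$
This set is $\Lambda$-invariant. The first condition says that $\eta_{\rho,t}(\omega)\in V$ for all $(\rho,t)$ in a fixed countable dense subset $\mathcal D$ of $(0,\infty)\times\Delta$. Hence $Z$ is Borel.

Suppose that $\omega\in Z\cap gZ$ with $g\notin\Lambda$. By equivariance,
$$\Phi(\widehat\omega)\subset V\cap gV.$$
By Lemma 3.1, the right-hand side is a linear subspace of $V$. It does not contain $W_\omega$, so we can choose $w\in\mathcal W\cap W_\omega$ outside it.

The equation $r_\omega(w)+r_\omega(-w)=0$ says that
$$\angle(w,\xi_\omega)+\angle(\xi_\omega,-w)=\pi.$$
So $\xi_\omega$ lies on a geodesic from $w$ to $-w$. The cone over this geodesic is a flat half-plane bounded by $\mathbb Rw$, and therefore $\xi_\omega\in C_w$.

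By (F3), $\xi_\omega$ is an interior point of $\widehat\omega$ in $C$. So $T_s^w\xi_\omega\in\widehat\omega$ for some rational $s>0$. By (4.1), both $\Phi(\xi_\omega)$ and $\Phi(\xi_\omega)+sw$ lie in $V\cap gV$. Hence $w\in V\cap gV$, a contradiction.

**Step 4: chambers that violate the first condition.** For $(\rho,t)\in\mathcal D$ and an open simplex $\sigma\not\subset\partial F$, let
$$E_{\rho,t,\sigma}=\{\omega:\eta_{\rho,t}(\omega)\text{ is nonzero and points into }\sigma\}.$$
These Borel sets cover $\{\omega:\Phi(\widehat\omega)\not\subset V\}$. Since $Y$ is separable, (F3) shows that only countably many of them are nonempty.

For $a\in A$ we have $aE_{\rho,t,\sigma}=E_{\rho,t,a\sigma}$, which is disjoint from $E_{\rho,t,\sigma}$ unless $a\sigma=\sigma$. So $E_{\rho,t,\sigma}$ is $H$-wandering for $H=\operatorname{Stab}_A(\sigma)$. Since $H$ preserves types, it fixes $\sigma$ pointwise. Thus $H$ is degenerate.

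**Step 5: chambers that violate the second condition.** These form a union of sets $\Omega_r$. Fix one such set, with associated subspace $W\subset U:=V\cap gV$, where $g\notin\Lambda$. By Lemma 3.1, $H=A_g$ is degenerate and is a lattice in $U$.

The sublinear function $r$ is the support function of a compact convex subset of $V^*$. Choose $\lambda$ in the relative interior of that set. Then $r-\lambda\ge0$, and its zero set is exactly $W$.

For $\omega\in\Omega_r$, let $M_\omega\subset V$ be the set of minimizers of
$$f_\omega(v)=b_\omega(o+v)-\lambda(v).$$
By Lemma 2.1, $M_\omega$ is nonempty and lies within bounded distance of $U$. For $a\in A$, the functions $f_{a\omega}(v)$ and $f_\omega(v-\vec a)$ differ by a constant. Hence $M_{a\omega}=M_\omega+\vec a$.

Let $U_k$ be the closed $k$-neighbourhood of $U$ in $V$, and put
$$E_k=\{\omega\in\Omega_r:M_\omega\subset U_k\}\qquad(k\in\mathbb N).$$
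These sets are $H$-invariant and cover $\Omega_r$. They are Borel. Indeed, write $V\setminus U_k$ as a countable union of compact sets $K_j$. Then $\omega\in E_k$ if and only if $\min_{K_j}f_\omega>\inf_Vf_\omega$ for all $j$.

If $aE_k\cap E_k\neq\emptyset$, then $\operatorname{dist}(\vec a,U)\le2k$. Such elements $a$ lie in finitely many cosets of $H$. So $E_k$ is $H$-wandering, and (b) follows. ∎

## 5. Proof of Theorem A

We recall Popa's theorem [Po, Theorem 2.1 and Corollary 2.3]; see also [BO, Theorem F.12]. For subalgebras $B,P$ of a tracial von Neumann algebra $N$, the following conditions are equivalent, and they define $B\prec_NP$.

* **(P1)** There are projections $p\in B$ and $q\in P$, a normal unital $*$-homomorphism $\psi:pBp\to qPq$, and a nonzero partial isometry $v\in pNq$ with $xv=v\psi(x)$ for all $x\in pBp$.
* **(P2)** There is no net of unitaries $b_i\in B$ with $\|E_P(xb_iy)\|_2\to0$ for all $x,y\in N$.
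* **(P3)** $B'\cap\langle N,e_P\rangle$ contains a nonzero positive element of finite canonical trace.

Amenability of $Q$ relative to $D$ means that there is a $Q$-central state $\varphi$ on $\langle M,e_D\rangle$ with $\varphi|_M=\tau$ [OP, §2]. Fix such a state, and put $B=Q\cap N$.

**An operator-valued measure.** Fix $\omega_0\in\Omega$. The formula
$$\iota(f)=\sum_{g\in\Gamma}f(g\omega_0)\,u_ge_Du_g^*$$
defines a unital $\Gamma$-equivariant $*$-homomorphism $C(\Omega)\to D'\cap\langle M,e_D\rangle$. Define $\theta(f)\in\mathbb B(L^2M)$ by
$$\langle\theta(f)\hat x,\hat y\rangle=\varphi(y^*\iota(f)x)\qquad(x,y\in M).$$
By Cauchy–Schwarz, the right-hand side is bounded by $\|f\|\,\|x\|_2\|y\|_2$. So $\theta$ is a well-defined unital positive map. It is $\Gamma$-equivariant, and its range commutes with the left action of $D$. Its range also commutes with the right action of $Q$, because
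$$\varphi(y^*\iota(f)xq)=\varphi((yq^*)^*\iota(f)x)\qquad(q\in Q).$$

By the Riesz representation theorem, $\theta$ is integration against a positive operator-valued Borel measure $E\mapsto\theta(E)$. By uniqueness in that theorem, $\theta(E)$ commutes with the left action of $D$ and the right action of $Q$, and $u_g\theta(E)u_g^*=\theta(gE)$.

Let $\mu$ be the probability measure $\mu(E)=\langle\theta(E)\hat1,\hat1\rangle$. Then
$$\langle\theta(E)\hat u_g,\hat u_g\rangle=\mu(g^{-1}E).\tag{5.1}$$

**Wandering sets are null.** Let $H$ be degenerate, let $E$ be $H$-wandering, and put $P=D\rtimes H$. The positive operator $T=e_N\theta(E)e_N$ on $L^2N$ commutes with the left action of $P$ and the right action of $B$. If $J$ is the canonical conjugation of $L^2N$, it follows that
$$JTJ\in B'\cap\langle N,e_P\rangle.$$
Since $\sum_{sH\in\Lambda/H}u_se_Pu_s^*=1$, equation (5.1) gives
$$\operatorname{Tr}(JTJ)=\sum_{sH}\langle T\hat u_{s^{-1}},\hat u_{s^{-1}}\rangle=\sum_{sH}\mu(sE)<\infty.$$
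By hypothesis $B\not\prec_NP$, so (P3) forces $T=0$. Thus $\mu(E)=0$.

**Conclusion.** Let $Z$ be as in Proposition 4.1. By (b), $\mu(Z)=1$. By (a), $\mu(g^{-1}Z)=0$ for $g\notin\Lambda$. Since $0\le\theta(Z)\le1$, equation (5.1) yields
$$\theta(Z)\hat u_g=\begin{cases}\hat u_g&g\in\Lambda,\\0&g\notin\Lambda.\end{cases}$$
As $\theta(Z)$ commutes with the left action of $D$, we obtain $\theta(Z)=e_N$. So $e_N$ commutes with the right action of $Q$. For $q\in Q$, this gives $e_N\hat q=(e_N\hat1)q=\hat q$. Hence $Q\subset N$. ∎

**Remark 5.1.** A degenerate subgroup $H$ has rank less than $n$. So there is a sequence in $A$ that eventually leaves every set $sHt$ with $s,t\in\Lambda$. By (P2), $L(A)\not\prec_{L(\Lambda)}L(H)$. Therefore every amenable subalgebra of $L(\Gamma)$ containing $L(A)$ lies in $L(\Lambda)$. In particular, $L(\Lambda)$ is maximal amenable.

## 6. Proof of Theorem B

**(iii)⇒(i).** By Lemma 3.4, $A$ is tight, and each degenerate subgroup lies in $\Lambda\cap g\Lambda g^{-1}$ for some $g\notin\Lambda$. Apply Theorem A with $D=\mathbb C$.

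**(i)⇒(ii).** The algebra $B$ is amenable. If $y=y^*$ commutes with $B$, then $B$ and $y$ generate an amenable algebra. So $y\in L(\Lambda)$.

**(ii)⇒(iii).** Suppose that (iii) fails for some $g\notin\Lambda$. The group $A_g$ has finite index in $\Lambda\cap g\Lambda g^{-1}$, so $B\prec_{L(\Lambda)}L(A_g)$ by (P2). Take $p,\psi,v$ as in (P1), and put $z=v^*v\neq0$.

Every $c\in gAg^{-1}$ centralizes $A_g$. Therefore
$$vu_cv^*\in(pBp)'\cap pL(\Gamma)p=(B'\cap L(\Gamma))p\subset L(\Lambda).$$
If $c\notin\Lambda$, this element is also orthogonal to $L(\Lambda)$. It then vanishes, and so $zu_cz=0$.

By Lemmas 3.1 and 3.2, $\Lambda\cap gAg^{-1}$ has infinite index in $gAg^{-1}$. Choose $c_1,c_2,\ldots\in gAg^{-1}$ in distinct cosets of it. The projections $u_{c_i}zu_{c_i}^*$ are pairwise orthogonal and have the same positive trace. This is impossible.

**Part (2).** By the flat torus theorem, every highest abelian subgroup fits our setting. Its rank is positive by [Sw]. Its commensurator generates a maximal amenable subalgebra by Lemmas 3.1 and 3.4 and Remark 5.1.

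Conversely, suppose that $L(\Lambda_1)$ is maximal amenable. Amenable subgroups of CAT(0) groups are virtually free abelian of finite rank [AB]. Let $A_1\le\Lambda_1$ be free abelian of finite index.

Suppose that $g$ centralizes a finite-index subgroup of $A_1$. Then the $\Lambda_1$-conjugacy class of $g$ is finite, and its sum commutes with $L(\Lambda_1)$. As in (i)⇒(ii), this sum lies in $L(\Lambda_1)$. So $g\in\Lambda_1$, and it follows that $A_1$ is highest.

The commensurator of $A_1$ contains $\Lambda_1$ and is amenable by Lemma 3.2. By maximality, it equals $\Lambda_1$. ∎

## 7. Proof of Theorem C

An element of $\Gamma$ with finite $G$-conjugacy class centralizes a finite-index subgroup of $A$. It therefore fixes a dense subset of $\partial F$, and so it lies in $G$. Hence $L(G)$ is a masa.

As in [RS96, SS], we decompose $\ell^2(\Gamma)$ along double cosets. The finitely generated abelian group $G^2$ acts on $\Gamma$ by $(a,b)\cdot\gamma=a\gamma b^{-1}$. The stabilizer
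$$K_\gamma=\{(a,b)\in G^2:a=\gamma b\gamma^{-1}\}$$
depends only on $G\gamma G$. Put
$$U_\gamma=\{(u,u')\in V\times V:u=\gamma u'\}.$$
By Lemma 3.1, $U_\gamma$ is a linear subspace, and the translation vectors of $K_\gamma$ form a lattice in it. Its dimension is $n$ if $\gamma\in\Lambda$, and less than $n$ otherwise.

Only finitely many subspaces $U_\gamma$ occur. Indeed, $U_\gamma$ is determined by the simplicial map $\gamma:\Sigma\cap\gamma^{-1}\Sigma\to\Sigma$, and $\Sigma$ is a finite complex.

**Lemma 7.1.** *For each $\gamma\in\Gamma$, the number of $x\in G\gamma G$ with $d(o,xo)\le R$ is $O(R^{2n})$.*

*Proof.* The function $f(u,u')=d(o+u,\gamma(o+u'))$ is convex and Lipschitz on $V\times V$. By convexity, $f^\infty(u,u')=0$ exactly when $f(su,su')$ is bounded for $s\ge0$. This happens exactly when $(u,u')\in U_\gamma$. Lemma 2.1 now gives
$$d(o,a^{-1}\gamma b\,o)=f(\vec a,\vec b)\ge\varepsilon\operatorname{dist}\big((\vec a,\vec b),U_\gamma\big)-c.$$
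Since $K_\gamma$ acts cocompactly on $U_\gamma$, only $O(R^{2n})$ classes in $G^2/K_\gamma$ have right-hand side at most $R$. ∎

**Lemma 7.2.** *For $g\notin\Lambda$, infinitely many double cosets $G\gamma G$ satisfy $K_\gamma=K_g$.*

*Proof.* Let $\Pi=\langle G,gGg^{-1}\rangle$. This finitely generated group contains $A$, and it is not contained in $\Lambda$ by Lemmas 3.1 and 3.2. By Remark 5.1, it is nonamenable.

Since $\Pi$ centralizes $G\cap gGg^{-1}$, we have $K_{cg}\supset K_g$ for all $c\in\Pi$. Put
$$S=\{c\in\Pi:K_{cg}=K_g\}.$$
We claim that finitely many left translates of $S$ cover $\Pi$.

Choose a representative $(a,b)$ of each of the finitely many nontrivial torsion elements of $G^2/K_g$. For each of the finitely many subspaces $U_\gamma\supsetneq U_g$, choose $(u,u')\in U_\gamma\setminus U_g$.

Let $c\in\Pi\setminus S$. If $K_{cg}/K_g$ is finite, then $K_{cg}$ contains one of the chosen pairs $(a,b)$. Otherwise $U_{cg}$ contains one of the chosen pairs $(u,u')$. So $c$ satisfies one of finitely many equations
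$$c(gbg^{-1})c^{-1}=a\qquad\text{or}\qquad c(gu')=u.$$
Each nonempty solution set is a left coset of a subgroup of $\Pi$, and it does not contain $1$. Thus
$$\Pi\setminus S\subset\bigcup_{i=1}^m x_i\Pi_i,\qquad x_i\notin\Pi_i.$$

Let $\Pi^0$ be the intersection of those $\Pi_i$ that have finite index, or $\Pi$ if there are none. It is disjoint from the corresponding cosets $x_i\Pi_i$.

By B. H. Neumann's lemma, no group is a finite union of cosets of infinite-index subgroups. So we can choose $y_0,\dots,y_m\in\Pi^0$ inductively such that the cosets $y_0x_i\Pi_i,\dots,y_mx_i\Pi_i$ are distinct for each $\Pi_i$ of infinite index.

For $c\in\Pi^0$, each coset $x_i\Pi_i$ then contains $y_j^{-1}c$ for at most one $j$. There are $m+1$ values of $j$, so some $y_j^{-1}c$ lies in $S$. Hence $\Pi^0\subset\bigcup_jy_jS$, and the claim follows.

Suppose that $Sg$ met only finitely many double cosets. By the claim and Lemma 7.1, $\Pi$ would have polynomial growth. This contradicts its nonamenability. ∎

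By Fourier transform, $\ell^2(G\gamma G)\cong\ell^2(G^2/K_\gamma)$ has multiplicity one. Its spectral measure is the Haar measure of $K_\gamma^\perp\subset\widehat G^2$. By Lemma 7.2, $\ell^2(\Gamma\setminus\Lambda)$ is an infinite multiple of a nonzero representation. It therefore has uniform multiplicity $\infty$.

The remaining double cosets are the finitely many cosets $\gamma G\subset\Lambda$. Their subspaces $U_\gamma$ are pairwise distinct, by the definition of $G$. They also differ from every $U_g$ with $g\notin\Lambda$, by dimension.

If $U_\gamma\ne U_{\gamma'}$, then at least one of $K_\gamma,K_{\gamma'}$ has infinite index in $K_\gamma K_{\gamma'}$. So $K_\gamma^\perp\cap K_{\gamma'}^\perp$ is null for at least one of the two Haar measures, and these measures are mutually singular. Thus each nontrivial coset of $G$ in $\Lambda$ contributes a summand of multiplicity one, disjoint from all the others. This proves Theorem C. ∎

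## 8. Proofs of the corollaries

**Corollary D.** A doubly periodic apartment $F$ has maximal dimension, so Lemma 3.3 applies, and no other flat is parallel to $F$. Thus $\Lambda$ is the stabilizer of $F$. Since $\Gamma$ acts freely on vertices, $G$ is the period group of $F$, which is isomorphic to $\mathbb Z^2$.

The group $\Gamma_0$ is transitive on the vertices of its apartment [RS96, §1]. In this case, therefore, $\Lambda=G=\Gamma_0$. Statement (3) now follows from Theorem C.

The non-regular elements of $\Gamma_0$ are those of $\langle a\rangle\cup\langle b\rangle\cup\langle c\rangle$. So every degenerate subgroup lies in one of these three groups, and (1) follows from Theorem A.

For (2), identify $L(\Gamma_0)$ with $L^\infty(\mathbb T^2)$ so that $u_a=z_1$ and $u_b=z_2$. Suppose that $W^*(x)\prec_{L(\Gamma_0)}L(\langle a\rangle)$. By (P1), $x$ agrees with a function of $z_1$ on a set of positive measure. By Fubini's theorem, the Laurent polynomial $x(z_1,\cdot)$ is then constant for all $z_1$ in a set of positive measure.

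The coefficient of each $z_2^k$ with $k\ne0$ is a Laurent polynomial in $z_1$, so it vanishes identically. Hence $x$ is supported in $\langle a\rangle$, contrary to assumption. The same argument applies to $b$ and $c$, and (2) follows from (1). ∎

**Corollary E.** The group $\mathrm{SL}_d(\mathbb Z)$ acts properly on $X=\mathrm{SL}_d(\mathbb R)/\mathrm{SO}(d)$. By Dirichlet's unit theorem, $A\cong\mathbb Z^{d-1}$ is a lattice in a conjugate of the positive diagonal subgroup. So it acts as a lattice of translations on a maximal flat.

Every $a\in A\setminus\{1\}$ is irrational, so it generates $K$. Its eigenvalues are therefore distinct and positive, and $a$ is regular. By Lemma 3.3, $A$ is tight and its only degenerate subgroup is the trivial one.

An element that commensurates $A$ normalizes the subalgebra $K\subset M_d(\mathbb Q)$. It induces a field automorphism, and so it normalizes $A$. Hence the commensurator of $A$ is its normalizer $\Lambda$.

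Finally, a diffuse algebra does not intertwine into $\mathbb C$. Theorem A therefore applies. ∎

## References

[AB] S. Adams, W. Ballmann, *Amenable isometry groups of Hadamard spaces*, Math. Ann. 312 (1998).

[AC] V. Alekseev, A. Carderi, *Maximal amenable subgroups of arithmetic groups*, arXiv:2210.11304.

[ACFI] J. F. Ariza Mejía, I. Chifan, A. Fernández Quero, A. Ioana, *Amenable absorption in von Neumann algebras of hyperbolic groups*, arXiv:2606.10105.

[BC] R. Boutonnet, A. Carderi, *Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups*, Geom. Funct. Anal. 25 (2015).

[BoH] R. Boutonnet, C. Houdayer, *Amenable absorption in amalgamated free product von Neumann algebras*, arXiv:1606.00808.

[BrH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BO] N. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, AMS, 2008.

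[JN] Y. Jiang, P. Nowak, *Singular subgroups in $\widetilde A_2$-groups and their von Neumann algebras*, arXiv:1811.03117.

[KL] B. Kleiner, B. Leeb, *Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings*, Publ. Math. IHÉS 86 (1997).

[Oz] N. Ozawa, *A remark on amenable von Neumann subalgebras in a tracial free product*, arXiv:1501.06373.

[OP] N. Ozawa, S. Popa, *On a class of II₁ factors with at most one Cartan subalgebra*, Ann. of Math. 172 (2010).

[Po] S. Popa, *Strong rigidity of II₁ factors arising from malleable actions of w-rigid groups, I*, Invent. Math. 165 (2006).

[RSS] G. Robertson, A. Sinclair, R. Smith, *Strong singularity for subalgebras of finite factors*, arXiv:1302.5779.

[RS96] G. Robertson, T. Steger, *Maximal abelian subalgebras of the group factor of an $\widetilde A_2$ group*, J. Operator Theory 36 (1996); arXiv:1302.5926.

[RS10] G. Robertson, T. Steger, *Malnormal subgroups of lattices and the Pukánszky invariant in group factors*, arXiv:0908.4342.

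[SS] A. Sinclair, R. Smith, *The Pukánszky invariant for masas in group von Neumann factors*, Illinois J. Math. 49 (2005).

[Sw] E. Swenson, *A cut point theorem for CAT(0) groups*, J. Differential Geom. 53 (1999).
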